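\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{PT}{Theorem A}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\mcl}{\mathcal{L}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Crystallization of Coulomb lattice gases]{Crystallization of Coulomb and Riesz Lattice Gases Is Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study identical point charges that occupy a fixed rational fraction of a periodic set of sites in $\bbR^d$ and repel through the Coulomb potential, or through any Riesz potential $|x|^{-s}$. On the integers, such a system has a periodic ground state, known as a generalized Wigner crystal. For every $d\geq2$ and $s>0$, we construct periodic sets of sites that carry no periodic ground state. For each fixed dimension $d\geq 2$ and rational exponent, we prove that the existence of a periodic ground state is undecidable, and that its period has no computable bound. The model has one species of particle and no adjustable interaction, so the whole computation is encoded in the positions of the sites. The proof combines Ewald summation with a hierarchical tiling whose pattern frequencies are insensitive to defects.
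\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\mcl\subset\bbR^d$ be a lattice of full rank and let $F\subset\bbR^d$ be finite. We call $X:=F+\mcl$ a \textit{site set}. Given a rational number $\varphi\in(0,1)$, a \textit{periodic configuration of filling $\varphi$} is a set $Y\subset X$ that is invariant under a finite-index sublattice of $\mcl$ and contains the fraction $\varphi$ of the sites. The \textit{period} of $Y$ is the index of its stabilizer in $\mcl$. We place a unit charge at each point of $Y$ and let the charges interact through the Riesz potential $|x|^{-s}$, where $s>0$. The case $s=1$, $d=3$ models ions on the partially occupied sites of a crystal, and the case $s=1$, $d=2$ models classical electrons in a planar array of traps.

When $s\leq d$, the sum defining the energy per charge diverges, and it is replaced by its Ewald sum \cite{Ewald}. We use the form given by Hardin, Saff, and Simanek \cite{HSS}, which rests on the identity
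\begin{align}\label{gauss}
|x|^{-s}=\int_0^\infty e^{-t|x|^2}\dd\mm(t),\qquad \mathrm{d}\mm(t):=\frac{t^{s/2-1}}{\Gamma(s/2)}\dd t,
\end{align}
and on Poisson summation for $t<1$. If $\nu$ is a discrete signed measure with period lattice $\mcv$, then
\begin{align}\label{poisson}
\int e^{-t|x-y|^2}\dd\nu(y)=\Big(\frac{\pi}{t}\Big)^{d/2}\sum_{w\in\mcv^*}\hat\nu(w)\,e^{-\pi^2|w|^2/t}\,e^{2\pi iw\cdot x},
\end{align}
where $\mcv^*$ is the dual lattice and $\hat\nu(w)$ is the integral of $e^{-2\pi iw\cdot y}\dd\nu(y)$ per unit volume. In particular, $\hat\nu(0)$ is the density of $\nu$. We identify a configuration with its counting measure.

\vspace{2mm}

\noindent\textbf{Definition 1.} The \textit{energy per charge} of a periodic configuration $Y$ is
\begin{align}\label{energy}
E(Y):=\frac12\avg_{x\in Y}\int_0^\infty\bigg(\sum_{y\in Y\setminus\{x\}}e^{-t|x-y|^2}-\mathbf 1_{\{t<1\}}\,\hat Y(0)\Big(\frac{\pi}{t}\Big)^{d/2}\bigg)\dd\mm(t).
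\end{align}
A \textit{periodic ground state} of $(X,\varphi)$ is a minimizer of $E$ among all periodic configurations of filling $\varphi$, whatever their period.

\vspace{2mm}

\noindent\textit{Remark.} The integral converges by (\ref{poisson}). Up to a constant that depends only on the density, $E(Y)$ is the ordinary energy per charge when $s>d$, and it is the energy per charge in a uniform neutralizing background when $s<d$ (see \cite{HSS,Lewin}).

\vspace{2mm}

The crystallization problem for this model asks whether a periodic ground state exists. We refer to \cite{BL,Lewin} for the general problem. For $X=\bbZ$ the answer is yes, by the work of Hubbard \cite{Hubbard} and of Pokrovsky and Uimin \cite{PU}. In higher dimensions, candidates are usually found by searching over supercells (see \cite{RPZD} for the square lattice). This raises the further question of how large a supercell must be examined.

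Negative answers have been known for interactions designed for the purpose. Aperiodic Wang tiles \cite{Berger} give lattice gases with many species and no periodic ground state \cite{Radin,Mi97}. Adamson, Deligkas, Gusev, and Potapov \cite{ADGP2} proved that periodic energy minimization is undecidable for a class of pair potentials whose parameters can be chosen for each pair of species. For the pure Coulomb and Riesz potentials, the hardness results we know of concern finite sets of sites. Such a problem is NP-hard when the charges are unbounded \cite{ADGP1}. For identical charges in the plane, NP-hardness was recently proved by Emmerich \cite{Emm} for $s=2$, by a reduction from the Ising model, and by Navarro and Emmerich \cite{NE} for $s=1$.

Our main result shows that identical Coulomb charges can simulate an arbitrary computation. All Turing machines are run on the empty input and make at least one step.

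\begin{theorem}\label{main}
Fix an integer $d\geq2$ and a rational number $s>0$. There is an algorithm that takes a Turing machine $M$ and produces a site set $X\subset\bbR^d$ with algebraic coordinates and a rational filling $\varphi$ with the following properties:
\begin{itemize}
\item[(a)] If $M$ does not halt, then $(X,\varphi)$ has no periodic ground state.
\item[(b)] If $M$ halts after $T$ steps, then $(X,\varphi)$ has a periodic ground state, and every periodic ground state has period at least $2^T$.
\end{itemize}
\end{theorem}

Since the halting problem is undecidable, and a computable bound on the period would bound $T$, we obtain the following.

\begin{corollary}\label{cor}
Fix $d\geq2$ and a rational $s>0$; for instance, $d=3$ and $s=1$. There are pairs $(X,\varphi)$ with no periodic ground state. No algorithm decides whether a given pair with algebraic coordinates has one. For the pairs that do, no computable function of $(X,\varphi)$ bounds the least period of a ground state.
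\end{corollary}

\noindent\textit{Remark.} The rationality of $s$ is used only to make the construction effective. Site sets satisfying (a) and (b) exist for every real $s>0$.

\vspace{2mm}

\noindent\textit{Remark.} Our site sets have very large unit cells. We make no claim about the case in which $X$ is itself a lattice, nor about Wigner's conjecture for charges that move freely in space.

\vspace{2mm}

The main obstacle is the range of the potential. Neighboring groups of charges can be made to enforce the matching rules of a tile set, but the interaction between distant groups cannot be switched off. A periodic configuration can break the rules at an arbitrarily small density of places, so even a very weak tail may decide the outcome. This danger is real: Mi\c{e}kisz showed that the ground state of Robinson's tiles is destroyed by an arbitrarily small chemical potential, and he identified a \textit{strict boundary condition} on pattern counts as the criterion for stability (see \cite{Mi97,Mi24}). We will need a form of this condition for patterns of all sizes, with polynomial constants, for a tile set that also runs the machine $M$.

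Section \ref{tiles} constructs such a tile set, and Section \ref{spins} converts it into an antiferromagnetic spin system. In Section \ref{clusters}, each spin is represented by charges on a small regular polygon. The two states of a polygon differ by a multipole of high order, so the tail decays fast enough to be controlled. We prove Theorem \ref{main} in Section \ref{proof}.

\subsection{Notation.}
The symbol $\avg$ denotes the mean of a periodic function on a periodic set. The total variation of a measure $\nu$ is $\|\nu\|$. We set $\alpha:=s/2$ and $(\alpha)_k:=\alpha(\alpha+1)\cdots(\alpha+k-1)$. Points of $\bbR^d=\bbC\times\bbR^{d-2}$ are written $x=(z,h)$, and $\partial,\bar\partial$ are the Wirtinger derivatives in $z$. Distances in $\bbZ^2$ are measured in the maximum norm.

\section{Balanced Tile Sets}\label{tiles}

A \textit{tile set} $\tau$ is a finite set of unit squares with colored sides. Two adjacent tiles \textit{match} if their common side has the same color in both. Consider a periodic map $\omega:\bbZ^2\to\tau\cup\{*\}$. We call a cell \textit{faulty} if it carries $*$ or fails to match an adjacent tile, and we write $\delta(\omega)$ for the density of faulty cells. If $f$ is a function of $r\times r$ patterns, then $\langle f\rangle_\omega$ denotes its mean over all $r\times r$ windows of $\omega$. This section is devoted to the following theorem.

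\begin{theorem}\label{tilethm}
From a Turing machine $M$ one can compute a tile set $\tau$ and a constant $C_0$ with the following properties.
\begin{itemize}
\item[I)] The set $\tau$ tiles arbitrarily large squares. It tiles the plane periodically if and only if $M$ halts. If $M$ halts after $T$ steps, then the period lattice of each tiling has index at least $2^T$ in $\bbZ^2$.
\item[II)] For every $r\geq1$ and every function $f$ from $r\times r$ patterns to $[-1,1]$, there is $f_*\in[-1,1]$ such that every periodic $\omega$ satisfies
\[
|\langle f\rangle_\omega-f_*|\leq C_0\,r^{12}\,\delta(\omega).
\]
\end{itemize}
\end{theorem}

We use the self-simulating tile sets of Durand, Romashchenko, and Shen \cite{DRS}. The additional work lies in arranging that all large blocks contain each small pattern equally often.

Fix a finite alphabet $A\supseteq\{0,1,2\}$. A \textit{rule} is a set of quadruples $q=(q_1,q_2,q_3,q_4)\in A^4$, whose entries refer to the left, right, bottom, and top edges of a cell. The \textit{blank} rule is $\{(0,0,0,0)\}$. A \textit{board} $\beta$ of size $N$ assigns a rule $\beta(x,y)$ to each cell of $\{0,\ldots,N-1\}^2$. A \textit{marking} of $\beta$ puts a symbol on every edge so that the quadruple of each cell belongs to its rule. Rules that copy a symbol from one edge to another form \textit{wires}, which may turn and cross.

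The tile set $\tau(\beta)$ has one tile $(x,y,q)$ for each cell $(x,y)$ and each $q\in\beta(x,y)$. Its left, right, bottom, and top colors are
\[
(x,y,q_1),\qquad(x+1,y,q_2),\qquad(x,y,q_3),\qquad(x,y+1,q_4),
\]
with coordinates taken modulo $N$. A marking of $\beta$ is thus the same thing as a correctly tiled $N\times N$ square whose lower left tile has coordinates $(0,0)$.

By a \textit{digit} we mean a binary digit of $x$ or a ternary digit of $y$. A function on $\tau(\beta)$ is \textit{elementary} if it depends only on one of the following:
\begin{itemize}
\item the position $(x,y)$;
\item the pair $(\beta(x,y),q)$;
\item one digit together with $q_2$;
\item one digit together with $q_4$.
\end{itemize}

\begin{lemma}\label{boards}
For a suitable alphabet $A$, the following holds. Let $T\leq\infty$ be the halting time of $M$. There are an integer $m\geq1$ and boards $\beta_0,\beta_1,\ldots$, of size $N_j=2^{m+j}$ for $j\leq T$ and $N_j=1$ for $j>T$, such that the tile sets $\tau_j:=\tau(\beta_j)$ have these properties:
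\begin{itemize}
\item[(B1)] The markings of $\beta_j$ are in bijection with the tiles of $\tau_{j+1}$. The symbols along a side of the board encode the color of that side of the tile, by an injective code that is the same for opposite sides.
\item[(B2)] The cell $(0,0)$ is blank. The quadruple of a cell in the first column is determined by its left symbol, and that of a cell in the first row by its bottom symbol.
\item[(B3)] The quadruple of each cell of $\beta_j$ is an elementary function on $\tau_{j+1}$.
\item[(B4)] If $g$ is a real elementary function on $\tau_j$, then its sum over the marking that corresponds to $(x,y,q)\in\tau_{j+1}$ depends only on $(x,y)$.
\end{itemize}
Moreover, $m$ and $\beta_0$ can be computed from $M$.
\end{lemma}

\begin{proof}
For $j\geq T$, we let every cell of $\beta_j$ be blank, and all four properties are trivial. For $j<T$, the board consists of an address unit, which checks $(x,y)$, and a data unit, which checks $q$. All remaining cells are blank.

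\vspace{1mm}
\noindent\underline{Step 1:} \textit{The address unit.}
We recall from \cite[Section 2.2]{DRS} that the space-time diagram of a fixed deterministic universal machine can be enforced by rules over a fixed alphabet, which we take as $A$. The input row is supplied by wires and by prescribed symbols. A rectangle large enough for the computation then has exactly one marking for each accepted input and none for a rejected one.

We give the machine a pair of coordinates from each side of the board, with one wire for each digit. We also give it a bit $e_\kappa$ for each rule $\kappa$, on wires that lead to the data unit. It accepts precisely when, for some $0\leq x,y<N_{j+1}$, the left, right, bottom, and top pairs are
\[
(x,y),\quad(x+1,y),\quad(x,y),\quad(x,y+1)\pmod{N_{j+1}},
\]
written as least nonnegative residues, and $(e_\kappa)$ is the indicator of the rule $\beta_{j+1}(x,y)$. Every symbol of this unit, including those on its wires, is then a function of $(x,y)$. Step 4 explains how the machine obtains $\beta_{j+1}(x,y)$.

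\vspace{1mm}
\noindent\underline{Step 2:} \textit{The data unit.}
Introduce bits $u_1,\ldots,u_p$, one for each pair $(\kappa,q)$ with $q\in\kappa$, and further bits $w_0,\ldots,w_p$. The congruences
\[
w_0\equiv0,\qquad w_l\equiv w_{l-1}+u_l\quad(1\leq l\leq p),\qquad w_p\equiv1\pmod 3
\]
force exactly one $u_l$ to equal $1$, and they determine the $w_l$. Introduce also bits $b_{i,a}$ for $1\leq i\leq4$ and $a\in A$. Require that $e_\kappa$ be congruent to the sum of the $u_l$ with first component $\kappa$, and that $b_{i,a}$ be congruent to the sum of the $u_l$ with $q_i=a$. The solutions of this fixed system correspond bijectively to the pairs $(\kappa,q)$ with $q\in\kappa$.

We lay the system out as a grid. Write $(x',y')$ for the position of a cell in $\beta_j$. Each $e_\kappa$ is a single vertical wire. Every other bit $v$ is a \textit{column bundle}: four vertical wires of equal extent, at abscissas $4i,\ldots,4i+3$ for some $i$, carrying
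\[
v,\quad1-v,\quad1-v,\quad v.
\]
The end cells of these wires accept either bit. We enforce the displayed pattern by three more congruences, each saying that two of the four columns sum to $1$. Since complements are now available, every congruence can be written in the form ``the sum of certain columns is congruent to $c$.''

Each congruence is a \textit{row bundle}: nine horizontal wires of equal extent, at ordinates $9i,\ldots,9i+8$ for some $i$, carrying elements of $\bbZ/3\bbZ$. Where the bundle meets a column, its nine cells are either all plain crossings or all \textit{taps}. A tap transmits the vertical bit and adds it to the horizontal symbol. We tap the columns that occur in the congruence. Let $o(y')$ be the sum of the last two ternary digits of $y'$. We prescribe the symbol $o(y')$ at the left end of row $y'$ and the symbol $c+o(y')$ at its right end. No bundle ends inside another.

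Next we connect the unit to the sides of the board. For each $a\in A$, the bundles of $b_{3,a}$ and $b_{4,a}$ use the same abscissas. They lie in the lower and upper halves of the unit respectively, as do the congruences involving them, and they are extended to the bottom and top sides. For each $a$ we also add two row bundles with the same ordinates, having placed the bits $b_{1,a}$ to the left of the bits $b_{2,a}$. The first comes from the left side, taps a column $1-b_{1,a}$, and ends with the prescribed symbols $1+o(y')$. The second starts with the symbols $o(y')$, taps a column $b_{2,a}$, and runs to the right side. On the two sides they carry $b_{1,a}+o(y')$ and $b_{2,a}+o(y')$.

Finally, whenever one of the row bundles above taps a column of a column bundle, we add a new short row bundle that taps only a complementary column of the same column bundle. It starts with the symbols $o(y')$, and its right end is unconstrained. This imposes no new condition. The resulting unit depends only on $A$.

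\vspace{1mm}
\noindent\underline{Step 3:} \textit{Layout and verification.}
Put the data unit near the lower left corner, away from the boundary. Put the machine above it and to its right. Wires meet the boundary at right angles, away from the corners, and in the same positions on opposite sides. Properties (B1) and (B2) follow.

The wires $e_\kappa$ enter the data unit from above. We route the other address wires so that they meet bundles in only two ways, both at plain crossings. The wires from the bottom side cross the row bundles that run to the right side, and the wires from the left side cross the column bundles that run to the top. These wires carry digits of $(x,y)$, and these bundles are determined by $q_2$ and $q_4$ respectively. Every other cell is determined either by $(x,y)$ or by $(\beta_{j+1}(x,y),q)$. This proves (B3).

For (B4), note that every edge outside the bundles carries a function of $(x,y)$. Each cross-section of a row bundle carries the nine symbols $c+o(y')$ for some $c$, since the bundle has a prescribed end and its rows receive equal increments. If $g$ depends only on the position $(x',y')$, there is nothing to prove.

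Suppose that $g$ depends on one digit of $(x',y')$ and on the right symbol. On a cross-section of a row bundle, only the last two ternary digits of $y'$ vary. When either of them is fixed, $c+o(y')$ takes each value once. The sum of $g$ over the cross-section is therefore independent of $c$. The same argument applies to a digit and the top symbol, because a cross-section of a column bundle carries $v$ plus the last two binary digits of $x'$, modulo $2$.

Suppose that $g$ depends on the rule and the quadruple. The cells of column bundles that lie in no row bundle form groups of four, with a common rule and a common horizontal symbol. Each group carries each bit twice, so its contribution depends only on $(x,y)$. The cells of row bundles form stacks of nine. A stack of prescribed ends is constant. In any other stack the rule is common, and each horizontal symbol occurs three times, so the contribution depends only on the rule and the vertical symbol. That symbol is a function of $(x,y)$ unless the stack lies on a column bundle. Among all stacks on column bundles, exactly half have vertical symbol $1$. The same is true of those that consist of taps, thanks to the short bundles, and hence also of those that consist of plain crossings. Their total contribution is constant, and (B4) follows.

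\vspace{1mm}
\noindent\underline{Step 4:} \textit{Self-reference.}
We close the construction as in \cite[Section 2.3]{DRS}. Let the prescribed part of the input row contain a program $\Pi$ and the data $M,m,j$. The layout consists of a fixed data unit, one rectangle, and $O(m+j)$ wires with boundedly many turns. The rule at a given cell can therefore be computed from $(\Pi,M,m,j)$ in time polynomial in $|\Pi|+|M|+m+j$. This includes running $M$ for $j$ steps to see whether the board is blank.

Now let $\Pi$ be the program that reads $(\Pi,M,m,j)$ from its input row, applies this procedure with $j+1$ in place of $j$ to find $\beta_{j+1}(x,y)$, and performs the test of Step 1. Its running time is bounded by a fixed polynomial in $|M|+m+j$. Since $N_j=2^{m+j}$, we can compute an $m$ for which the layout fits in the board for every $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tilethm}]
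Let $\tau:=\tau_0$ and $L_j:=N_0\cdots N_{j-1}$. By (B1), each tile of $\tau_j$ expands into a correctly tiled $L_j\times L_j$ square of $\tau$-tiles, which we call a \textit{$j$-block}. Two facts follow by induction on $j$.
\begin{itemize}
\item[(i)] In any pattern, a cell lies in at most one $j$-block. Indeed, the coordinates of the $(j-1)$-block containing the cell determine the location of the $j$-block.
\item[(ii)] For a correctly tiled square $Q$, there is a grid of mesh $L_j$ such that the grid squares contained in $Q$ are $j$-blocks and match as tiles of $\tau_j$. Indeed, matching $(j-1)$-blocks have consecutive coordinates, so they assemble into markings of $\beta_{j-1}$.
\end{itemize}

(I): By (i) and (ii), the periods of any tiling of the plane lie in $L_j\bbZ^2$ for all $j$. If $T=\infty$, then $L_j\to\infty$. In this case there is no periodic tiling, while blocks of all sizes exist because no $\tau_j$ is empty. If $T<\infty$, then the unique $(T+1)$-block tiles the plane periodically, and $L_{T+1}\geq2^T$.

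\vspace{2mm}

(II): For a function $g$ on $\tau_j$, let $\Sigma g$ be the function on $\tau_{j+1}$ obtained by summing $g$ over the corresponding marking. By (B3), $\Sigma g$ is a sum of elementary functions. By (B4), $\Sigma^2g$ depends only on the position. Each position occurs once in a marking, so
\begin{align}\label{three}
\Sigma^3g\ \text{ is constant for every function $g$ on $\tau_j$.}
\end{align}

Suppose first that some $j$ satisfies $L_j\geq r$. Take the least such $j$ and put $L:=L_{j+4}$. If $j\geq1$, then $2^{j-1}\leq L_{j-1}<r$, and so
\[
L=L_{j-1}N_{j-1}\cdots N_{j+3}\leq2^{5m+10}r^6.
\]
This bound also holds when $j=0$. Call a $(j+4)$-block of $\omega$ \textit{clean} if there is no faulty cell within distance $2L$ of it. By (i) and (ii), a clean block is surrounded by matching blocks.

Consider a $(j+1)$-block $B$ inside a clean block. A window with its lower left cell in $B$ can meet only $B$, the first column of $j$-blocks of its right neighbor, the first row of $j$-blocks of its upper neighbor, and the corner $j$-block of its upper right neighbor. By (B1) and (B2), all of these are determined by $B$. The sum of $f$ over these windows is thus a function on $\tau_{j+1}$. By (\ref{three}), the sum of $f$ over the windows with lower left cell in a clean block is a constant, which we write as $L^2f_*$.

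Clean blocks are disjoint by (i). By (ii), a cell that lies in no clean block is within distance $3L$ of a faulty cell. Therefore,
\[
|\langle f\rangle_\omega-f_*|\leq2(6L+1)^2\,\delta(\omega).
\]

If $L_j<r$ for all $j$, then $T<\infty$ and there is only one kind of $(T+1)$-block. We call such a block clean if there is no faulty cell within distance $2r$ of it. The sum of $f$ over its windows is again constant, and we obtain the same estimate with $r$ in place of $L$. In both cases, $C_0=2^{10m+27}$ suffices.
\end{proof}

\section{From Tiles to Spins}\label{spins}

In this section, we replace the matching rules by constraints that a repulsion between nearest neighbors can enforce. Let $\varrho:=e^{i\pi/3}$ and let $\Lambda_2:=\bbZ+\varrho\bbZ$ be the triangular lattice. We regard a set $V\subset\Lambda_2$ as a graph by joining points at distance $1$, and we consider only sets whose triangles are vertex-disjoint. The \textit{planar constraints} of $V$ are its triangles and those of its edges that lie in no triangle. An assignment of spins $\pm1$ satisfies such a constraint if exactly one of its vertices has spin $+1$.

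If $V$ is $n\Lambda_2$-periodic, we stack copies of it by setting
\[
\Lambda:=\Lambda_2\times(\tfrac12\bbZ)^{d-2},\qquad G:=V\times(\tfrac12\bbZ)^{d-2},\qquad\mcl:=n\Lambda_2\times\bbZ^{d-2}.
\]
For $a=(z,h)\in G$, let $\chi_a:=(-1)^{2(h_1+\cdots+h_{d-2})}$. We impose two kinds of constraint on $\sigma:G\to\{\pm1\}$. In each layer, the spins $\chi_a\sigma_a$ should satisfy the planar constraints. Between layers, we ask that $\sigma_a=-\sigma_b$ whenever $|a-b|=\frac12$. For periodic $\sigma$, let $\delta(\sigma)$ be the number of violated constraints per vertex, and let $\langle\cdot\rangle_\sigma$ denote the mean over translations by $\mcl$.

\begin{theorem}\label{spinthm}
From $M$ one can compute $n$, $V$, and a constant $C_1$ with the following properties.
\begin{itemize}
\item[I)] There are periodic $\sigma$ with $\delta(\sigma)$ arbitrarily small. There is a periodic $\sigma$ with $\delta(\sigma)=0$ if and only if $M$ halts. If $M$ halts after $T$ steps, then the stabilizer of each such $\sigma$ has index at least $2^T$ in $\mcl$.
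\item[II)] There are numbers $c_a,c_{a,b}\in[-1,1]$ such that, for all periodic $\sigma$ and all $a,b\in G$,
\[
|\langle\sigma_a\rangle_\sigma-c_a|\leq C_1\delta(\sigma),\qquad
|\langle\sigma_a\sigma_b\rangle_\sigma-c_{a,b}|\leq C_1(1+|a-b|)^{12}\,\delta(\sigma).
\]
\end{itemize}
\end{theorem}

The proof uses the following variant of the standard reductions to planar one-in-three satisfiability (compare \cite{DF}). It is important here that all auxiliary spins are uniquely determined.

\begin{lemma}\label{embed}
From a tile set $\tau$ one can compute $n$ and a set $V_0\subset\{i+j\varrho:0\leq i,j<n\}$ such that $V:=V_0+n\Lambda_2$ has vertex-disjoint triangles and the following holds. The solutions of the constraints inside $V_0$ are in bijection with the tiles of $\tau$. Every constraint not contained in a copy of $V_0$ is an edge between two copies that share a side. Solutions in two such copies satisfy the edges between them if and only if the corresponding tiles match.
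\end{lemma}

\begin{proof}
Encode the colors by strings of bits, and take a circuit of AND and NOT gates that tests whether four strings form a tile. Draw it in a rhombus with the inputs entering through the four sides, in the same positions on opposite sides. Crossings can be replaced by planar subcircuits \cite{McColl}.

Write $(\cdot,\cdot,\cdot)$ for the clause that exactly one of three literals is true. We replace a gate $z=x\wedge y$ by the clauses
\[
(z,u,\bar x),\qquad(z,v,\bar y),\qquad(v,w,x),
\]
where $u,v,w$ are new variables. If $x=0$, the unique solution is $(z,u,v,w)=(0,0,y,\bar y)$. If $x=1$, it is $(y,\bar y,0,0)$. The incidence graph of these clauses has only one cycle, so it can be drawn with $x,y,z$ on its outer face. We force the output $z$ of the circuit to be true by the clause $(z,\bar z,\bar z)$. The result is a planar diagram in which each clause has degree three and each variable is drawn as a tree of degree at most three.

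We may draw the arcs as polygonal lines in the lattice directions, with all angles equal to $120^\circ$. Scale the diagram by a large factor and replace each clause by a lattice triangle, with one arc leaving each vertex. For the triangle $0,1,\varrho$, the arcs can leave in the directions $-1,\bar\varrho,\varrho$. The arcs become paths in $\Lambda_2$, and there are no unintended adjacencies.

Spins alternate along a path, so a path either copies or negates its input, according to the parity of its length. We can choose this parity freely, by replacing a straight stretch $0,1,2,3$ with $0,\varrho,1+\varrho,2+\varrho,3$. We choose the parities to produce the required literals, and so that the endpoints on the right and top sides carry the color bits while those on the left and bottom sides carry their negations. An edge between two copies then says that two color bits agree.
\end{proof}

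\begin{proof}[Proof of Theorem \ref{spinthm}]
Apply Lemma \ref{embed} to the tile set of Theorem \ref{tilethm}. A periodic $\sigma$ has $\delta(\sigma)=0$ exactly when $\chi\sigma$ is the same in every layer and encodes a tiling. Repeating a large correctly tiled square gives periodic $\sigma$ with $\delta(\sigma)$ as small as we like. This proves (I).

For (II), move $b$ into the layer of $a$ by $O(|a-b|)$ steps of length $\frac12$. Each step changes the sign of $\langle\sigma_a\sigma_b\rangle_\sigma$, up to an error $O(\delta(\sigma))$. We may therefore assume that $a$ and $b$ lie in the same layer. Each layer defines a map $\omega$, which assigns to a copy of $V_0$ its tile, or $*$ if a constraint inside the copy fails. The mean of $\delta(\omega)$ over the layers is $O(\delta(\sigma))$. Unless the copy containing $a$ or $b$ carries $*$, the product $\sigma_a\sigma_b$ is a fixed function of a window of $\omega$ of side $O(1+|a-b|)$. We now apply Theorem \ref{tilethm}(II) in each translate of the layer and average. The argument for $\sigma_a$ is the same. All implied constants are computable from $C_0$, $n$, and $d$.
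\end{proof}

\section{Clusters of Charges}\label{clusters}

We now define the site set and express its energy in terms of spins. Let $k\geq d+12$ be a multiple of $6$, let $\zeta:=e^{i\pi/k}$, and let $0<2\epsilon\leq\rho\leq\frac1{10}$. Choose angles $\phi_a\in[0,\pi/k]$ that depend only on the class of $a\in G$ modulo $\mcl$. The \textit{cluster} at $a$ consists of the $2k$ vertices $a+\epsilon\zeta^j$ of a regular polygon and one \textit{extra site} $a+\rho e^{i\phi_a}$. We let $X$ be the union of the clusters and set
\[
\varphi:=\frac{k+1}{2k+1}.
\]

A cluster is \textit{regular} in a configuration if its occupied sites are the extra site and every second vertex of the polygon. We give it spin $+1$ if the even vertices are occupied and spin $-1$ if the odd ones are. Let $Y^\sigma$ be the configuration whose clusters are all regular with spins $\sigma$. Its restriction to the cluster at $a$ is $\nu^0_a+\frac12\sigma_a\mu_a$, where $\mu_a$ is the translate by $a$ of
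\[
\mu:=\sum_{j=0}^{2k-1}(-1)^j\delta_{\epsilon\zeta^j},
\]
and $\nu_a^0$ has mass $\frac12$ at each vertex of the polygon and mass $1$ at the extra site. The measure $\nu^0:=\sum_a\nu_a^0$ is $\mcl$-periodic and does not depend on $\sigma$.

Let $\nu=\sum_{a\in G}\nu_a$ be any periodic signed measure on $X$, decomposed by clusters. For $|x-a|\leq\frac1{10}$, we define the potential of the other clusters by
\[
U_a^\nu(x):=\int_0^\infty\bigg(\sum_{b\neq a}\int e^{-t|x-y|^2}\dd\nu_b(y)-\mathbf 1_{\{t<1\}}\,\hat\nu(0)\Big(\frac\pi t\Big)^{d/2}\bigg)\dd\mm(t).
\]
The \textit{couplings} and \textit{fields} are
\begin{align*}
J(x)&:=\iint|x+y-y'|^{-s}\dd\mu(y)\dd\mu(y'),&&x\in\Lambda\setminus\{0\},\\
H_a&:=\int\Big(|y-\rho e^{i\phi_a}|^{-s}+U_a^{\nu^0}(a+y)\Big)\dd\mu(y),&&a\in G.
\end{align*}
Constants in this section may depend on $d$, $s$, $G$, and $\mcl$. Dependence on $k$ and $\rho$ is shown by subscripts. They never depend on $\epsilon$, on the angles, or on the configuration.

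\begin{theorem}\label{reduction}
\textup{I)} There is a number $E_0$, depending on $X$ but not on $\sigma$, such that for every periodic $\sigma$,
\begin{align}\label{ising}
(k+1)E(Y^\sigma)=E_0+\avg_{a\in G}\bigg(\frac18\sum_{b\neq a}J(a-b)\sigma_a\sigma_b+\frac12H_a\sigma_a\bigg).
\end{align}
\textup{II)} There is $\epsilon_{k,\rho}>0$ with the following property. If $\epsilon<\epsilon_{k,\rho}$ and $Y$ is a periodic configuration of filling $\varphi$ with an irregular cluster, then $E(Y)>E(Y^\sigma)$ for some periodic $\sigma$.
\end{theorem}

The form $B(\nu,\nu'):=\avg_a\int U_a^{\nu'}\dd\nu_a$ is bilinear and symmetric. Since there are $k+1$ charges per cluster on average, (\ref{gauss}) and (\ref{energy}) give
\begin{align}\label{split}
(k+1)E(Y)=\avg_{a\in G}I(Y_a)+\tfrac12B(Y,Y),
\end{align}
where $I(Y_a)$ is the sum of $|x-y|^{-s}$ over unordered pairs of charges in the cluster at $a$.

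We also record the basic property of $\mu$. The sum $\sum_j(-1)^j\zeta^{j(p-q)}$ equals $2k$ if $p-q\equiv k\pmod{2k}$, and it vanishes otherwise. Hence $\mu$ annihilates every monomial $z^p\bar z^q$ of degree at most $k$ other than $z^k$ and $\bar z^k$. By Taylor's theorem,
\begin{align}\label{taylor}
\int f\dd\mu=A_k\,\epsilon^k(\partial^k+\bar\partial^k)f(0)+O_k\Big(\epsilon^{k+1}\sup_{|y|\leq\epsilon}|\nabla^{k+1}f|\Big),\qquad A_k:=\frac{2k}{k!}.
\end{align}
The long-range part of the energy is controlled by the next lemma, whose bounds are uniform in the period.

\begin{lemma}\label{ewald}
The following hold on the ball $|x-a|\leq\frac1{10}$.
\begin{itemize}
\item[(a)] The function $U_a^{\nu^0}$ and its derivatives of order at most $k+1$ are $O_k(1)$.
\item[(b)] If $\nu=\sum_b\sigma_b\mu_b$, then $U_a^\nu(x)=\sum_{b\neq a}\sigma_b\int|x-y|^{-s}\dd\mu_b(y)$. This series converges absolutely and is $O_k(1)$.
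\end{itemize}
In addition,
\begin{itemize}
\item[(c)] if $\nu$ is periodic and $\hat\nu(0)=0$, then $B(\nu,\nu)\geq-C\avg_a\|\nu_a\|^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Distinct points $a,b\in G$ satisfy $|a-b|\geq\frac12$. Points within $\frac1{10}$ of $a$ and of $b$ are therefore at distance at least $\frac35|a-b|$.

(a): For $t\geq1$, this separation shows that the integrand and its derivatives decay exponentially in $t$. For $t<1$, we add the term $b=a$, whose derivatives are bounded, and apply (\ref{poisson}) with the fixed lattice $\mcl$. The term $w=0$ cancels. The other terms have $|\hat\nu^0(w)|\leq\hat\nu^0(0)=O_k(1)$, so their sum and its derivatives are bounded on $0<t<1$.

(b): Here $\hat\nu(0)=0$. Since $\mu$ annihilates polynomials of degree less than $k$, there is $c>0$ such that
\[
\Big|\int e^{-t|x-y|^2}\dd\mu_b(y)\Big|\leq C_k\,t^{k/2}e^{-ct|a-b|^2},\qquad b\neq a.
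\]
The integral of the right side against $\mm$ is $O_k(|a-b|^{-s-k})$, which is summable in $b$. Fubini's theorem and (\ref{gauss}) give the claim.

(c): By (\ref{poisson}), the quantity $\avg_a\sum_{b}\iint e^{-t|x-y|^2}\dd\nu_a(x)\dd\nu_b(y)$ is a positive multiple of $\sum_w|\hat\nu(w)|^2e^{-\pi^2|w|^2/t}$, so it is nonnegative. Removing the terms $b=a$ shows that the range $t<1$ contributes at least $-\mm((0,1))\avg_a\|\nu_a\|^2$ to $B(\nu,\nu)$. The range $t\geq1$ contributes at least
\[
-\avg_a\sum_{b\neq a}\|\nu_a\|\,\|\nu_b\|\int_1^\infty e^{-9t|a-b|^2/25}\dd\mm(t).
\]
These integrals are summable in $b$, so it remains to use $2\|\nu_a\|\|\nu_b\|\leq\|\nu_a\|^2+\|\nu_b\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
(I): Insert $Y^\sigma=\nu^0+\frac12\sum_a\sigma_a\mu_a$ in (\ref{split}). The energy within a polygon is the same for both spins. The interaction of the polygon with its extra site, together with the cross term in $B$, gives the fields. By Lemma \ref{ewald}(b), the term of $B$ that is quadratic in $\sigma$ gives the couplings.

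\vspace{2mm}

(II): Let $\theta>0$ be the fraction of irregular clusters. Replace each of them by a regular cluster of spin $+1$, and call the result $Y^\sigma$. The measure $\nu:=Y-Y^\sigma$ has density zero and vanishes on the regular clusters of $Y$. By Lemma \ref{ewald},
\[
\tfrac12B(Y,Y)-\tfrac12B(Y^\sigma,Y^\sigma)=B(\nu,Y^\sigma)+\tfrac12B(\nu,\nu)\geq-C_k\theta.
\]
The mean interaction between a polygon and its own extra site changes by $O_{k,\rho}(\theta)$.

It remains to compare the energies within the polygons. Let $n_a$ be the number of charges of $Y$ on the polygon at $a$. By Theorem A in the appendix, the energy within this polygon exceeds that of an alternating polygon by at least
\[
\epsilon^{-s}\Big(\frac{\lambda_0}2(n_a-k)+\gamma\,\mathbf 1_{\{\text{the polygon is not alternating}\}}\Big),
\]
where $\lambda_0,\gamma>0$ depend only on $k$ and $s$. Since the filling is $\varphi$, the mean of $n_a-k$ equals the fraction of extra sites that are empty. An irregular cluster has an empty extra site or a polygon that is not alternating. Hence
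\[
(k+1)\big(E(Y)-E(Y^\sigma)\big)\geq\big(\epsilon^{-s}\min\{\lambda_0/2,\gamma\}-C_{k,\rho}\big)\,\theta,
\]
which is positive for small $\epsilon$.
\end{proof}

\subsection{The Couplings.}
We next show that, after normalization, $J$ is close to a repulsion between neighbors. Define
\[
\eta:=\tfrac12A_k^2(\alpha)_{2k}\,\epsilon^{2k},\qquad v_k:=\frac{4^{k+\alpha}\,k!\,(\alpha)_k}{(\alpha)_{2k}}.
\]
Stirling's formula gives $v_k\sim2^{1+\alpha}\sqrt{\pi k}$. Let $J^0_k$ be the function on $\Lambda\setminus\{0\}$ that equals $1$ at the six unit vectors of $\Lambda_2$, equals $v_k$ at the vectors of length $\frac12$, and vanishes elsewhere. We use the norm
\[
\|f\|_*:=\sum_{x\in\Lambda\setminus\{0\}}(1+|x|)^{12}|f(x)|.
\]

\begin{lemma}\label{couplings}
We have $\|J/(4\eta)-J_k^0\|_*\leq C(4/5)^k+O_k(\epsilon)$.
\end{lemma}

\begin{proof}
Since $k$ is even, $\mu$ is symmetric. Applying Taylor's theorem to $\mu*\mu$ as in (\ref{taylor}), we get
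\[
J(x)=A_k^2\epsilon^{2k}(\partial^k+\bar\partial^k)^2|x|^{-s}+O_k\big(\epsilon^{2k+1}|x|^{-s-2k-1}\big).
\]
From $|x|^{-s}=(z\bar z+|h|^2)^{-\alpha}$ we find $\partial^{2k}|x|^{-s}=(\alpha)_{2k}\,\bar z^{2k}|x|^{-s-4k}$. Therefore,
\begin{align}\label{threeterms}
\frac{J(x)}{4\eta}=\frac{\operatorname{Re}z^{2k}}{|x|^{s+4k}}+\frac{\partial^k\bar\partial^k|x|^{-s}}{(\alpha)_{2k}}+O_k\big(\epsilon|x|^{-s-2k-1}\big).
\end{align}
The last term has norm $O_k(\epsilon)$.

The first term vanishes when $z=0$, and it equals $1$ at the unit vectors of $\Lambda_2$ because $3$ divides $k$. All remaining $x\in\Lambda$ have $|x|^2\geq\frac54$, and there the term is at most $|x|^{-2k}$ in modulus. These points contribute $O((4/5)^k)$.

For the second term, Rodrigues' formula gives
\[
\partial^k\bar\partial^ke^{-t|z|^2}=k!\,t^k\,\mathsf L_k(t|z|^2)\,e^{-t|z|^2},
\]
where $\mathsf L_k$ is the Laguerre polynomial. It satisfies $\mathsf L_k(0)=1$ and $|\mathsf L_k(u)|\leq e^{u/2}$ for $u\geq0$ (see \cite[(7.21.3)]{Szego}). Integrating as in (\ref{gauss}), we obtain
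\[
\frac{\big|\partial^k\bar\partial^k|x|^{-s}\big|}{(\alpha)_{2k}}\leq v_k\,\big(2|z|^2+4|h|^2\big)^{-\alpha-k}.
\]
When $z=0$, the derivative is positive and equality holds. So the second term equals $v_k$ at the vectors of length $\frac12$. At every other nonzero point of $\Lambda$ we have $2|z|^2+4|h|^2\geq2\max\{1,|x|^2\}$, and these points contribute $O(\sqrt k\,2^{-k})$.
\end{proof}

\subsection{The Fields.}
The fields are naturally of size $\epsilon^k$, much larger than the couplings. The extra sites let us bring them down to any desired values of size $\eta$.

\begin{lemma}\label{fields}
Let $g:G\to[-1,1]$ be $\mcl$-periodic. If $\rho$ is small enough in terms of $k$, and $\epsilon$ is small enough in terms of $k$ and $\rho$, then there are angles for which $H_a=2\eta g_a$ for every $a\in G$.
\end{lemma}

\begin{proof}
At $y=0$ we have $\partial^k|y-p|^{-s}=(\alpha)_k\,p^{-k}|p|^{-s}$. By (\ref{taylor}) and Lemma \ref{ewald}(a),
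\[
\frac{H_a-2\eta g_a}{2A_k\epsilon^k}=(\alpha)_k\,\rho^{-s-k}\cos(k\phi_a)+O_k(1)+O_{k,\rho}(\epsilon).
\]
Choose $\rho$, and then $\epsilon$, so that $(\alpha)_k\rho^{-s-k}$ exceeds the sum of the error bounds. The left side is then positive when $\phi_a=0$ and negative when $\phi_a=\pi/k$, whatever the other angles are. It is also continuous on the cube $[0,\pi/k]^{G/\mcl}$. The Poincar\'e--Miranda theorem (see \cite{Kulpa}) states that a continuous map from an $N$-dimensional cube to $\bbR^N$ has a zero if each component has opposite signs on the corresponding pair of faces. This gives the required angles.
\end{proof}

\section{The Periodic Ground States}\label{proof}

We can now choose the parameters and identify the periodic ground states exactly.

\begin{proof}[Proof of Theorem \ref{main}]
Take $G$, $\mcl$, and $C_1$ from Theorem \ref{spinthm}. Let $g_a:=\chi_a$ if $a$ is a vertex of a triangle in its layer, and let $g_a:=0$ otherwise.

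First choose $k$ so that $v_k\geq1$ and the term $C(4/5)^k$ in Lemma \ref{couplings} is less than $1/(2C_1)$. Then choose a rational $\rho$ as in Lemma \ref{fields}. Next choose a rational $\epsilon$ so small that Theorem \ref{reduction}(II) and Lemma \ref{fields} apply and
\begin{align}\label{close1}
\|J/(4\eta)-J_k^0\|_*<1/C_1.
\end{align}
By Lemma \ref{fields} and continuity, we may finally choose the angles to be rational multiples of $\pi$ with
\begin{align}\label{close2}
|H_a/(2\eta)-g_a|<1/(2C_1),\qquad a\in G.
\end{align}
The coordinates of $X$ are then algebraic.

These choices are effective. Every constant in Section \ref{clusters} comes from an explicit Gaussian sum, a Taylor remainder, or a minimum over finitely many sign vectors, so $k$, $\rho$, and $\epsilon$ can be computed. The fields can be evaluated to any precision by (\ref{poisson}). Since (\ref{close2}) consists of finitely many strict inequalities, a search through rational angles at increasing precision terminates.

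Consider the ideal spin energy
\[
\mathcal H(\sigma):=\avg_{a\in G}\bigg(\frac12\sum_{b\neq a}J_k^0(a-b)\sigma_a\sigma_b+g_a\sigma_a\bigg).
\]
It has one term for each constraint. A constraint on two vertices contributes $\sigma_a\sigma_b$ or $v_k\sigma_a\sigma_b$. A triangle $a,b,c$ contributes
\[
\sigma_a\sigma_b+\sigma_b\sigma_c+\sigma_c\sigma_a+\chi_a(\sigma_a+\sigma_b+\sigma_c)=\tfrac12\big(\chi_a(\sigma_a+\sigma_b+\sigma_c)+1\big)^2-2.
\]
Each term is minimal exactly when its constraint holds. Otherwise it exceeds its minimum by at least $2$ and at most $8v_k$. Hence there is a constant $\mathcal H_*$ with
\begin{align}\label{peierls}
2\delta(\sigma)\leq\mathcal H(\sigma)-\mathcal H_*\leq8v_k\,\delta(\sigma).
\end{align}

By (\ref{ising}), we have $(k+1)E(Y^\sigma)=E_0+\eta\big(\mathcal H(\sigma)+\mathcal R(\sigma)\big)$, where
\[
\mathcal R(\sigma):=\avg_{a\in G/\mcl}\bigg(\frac12\sum_{b\neq a}\Big(\frac{J}{4\eta}-J_k^0\Big)(a-b)\,\langle\sigma_a\sigma_b\rangle_\sigma+\Big(\frac{H_a}{2\eta}-g_a\Big)\langle\sigma_a\rangle_\sigma\bigg).
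\]
Let $\mathcal R_*$ be the same expression with $c_{a,b}$ and $c_a$ in place of the means. Theorem \ref{spinthm}(II), (\ref{close1}), and (\ref{close2}) give $|\mathcal R(\sigma)-\mathcal R_*|\leq\delta(\sigma)$. Define $E_*$ by $(k+1)E_*=E_0+\eta(\mathcal H_*+\mathcal R_*)$. Together with (\ref{peierls}), this shows that every periodic $\sigma$ satisfies
\begin{align}\label{final}
\eta\,\delta(\sigma)\leq(k+1)\big(E(Y^\sigma)-E_*\big)\leq(8v_k+1)\,\eta\,\delta(\sigma).
\end{align}

By the lower bound in (\ref{final}) and Theorem \ref{reduction}(II), every periodic configuration $Y$ of filling $\varphi$ has $E(Y)\geq E_*$, and equality requires $Y=Y^\sigma$ with $\delta(\sigma)=0$. By the upper bound and Theorem \ref{spinthm}(I), the infimum of $E$ is $E_*$, and every such $Y^\sigma$ attains it. The periodic ground states are therefore exactly the configurations $Y^\sigma$ with $\sigma$ periodic and $\delta(\sigma)=0$. Since $Y^\sigma$ and $\sigma$ have the same stabilizer in $\mcl$, both (a) and (b) follow from Theorem \ref{spinthm}(I).
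\end{proof}

\noindent\textit{Remark.} The angles enter the proof only through the strict inequalities (\ref{close2}). The conclusions therefore hold for an open set of angles, and no exact cancellation of the fields is needed.

\section*{Appendix A: Charges on a Regular Polygon}

Here we prove the estimate for a single polygon that was used in Section \ref{clusters}. For $S\subseteq\bbZ/2k\bbZ$, let $P(S)$ be the sum of $|\zeta^i-\zeta^j|^{-s}$ over unordered pairs in $S$. We call $S$ \textit{alternating} if it is the set of even residues or the set of odd residues. Let $P_{\rm alt}$ be the common value of $P$ on these two sets, and put
\[
\lambda_l:=\sum_{j=1}^{2k-1}\zeta^{jl}\,|1-\zeta^j|^{-s}.
\]

\begin{PT}
There is $\gamma>0$, depending only on $k$ and $s$, such that every non-alternating $S$ satisfies
\[
P(S)\geq P_{\rm alt}+\frac{\lambda_0}2(|S|-k)+\gamma.
\]
\end{PT}

\begin{proof}
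Let $W$ be the circulant matrix with off-diagonal entries $|\zeta^i-\zeta^j|^{-s}$ and zero diagonal. Its eigenvalues are the $\lambda_l$. If $\xi\in\{\pm1\}^{2k}$ equals $1$ exactly on $S$, then
\[
P(S)=\frac{k\lambda_0}4+\frac{\lambda_0}2(|S|-k)+\frac18\,\xi^{\top}W\xi.
\]
The alternating vectors are eigenvectors for $\lambda_k$, and there are finitely many $\xi$. It therefore suffices to show that $\lambda_l>\lambda_k$ for all $l\neq k$. By (\ref{gauss}),
\[
\lambda_l-\lambda_k=2k\int_0^\infty\big(p_t(l)-p_t(k)\big)\dd\mm(t),\qquad p_t(l):=\frac1{2k}\sum_{j=0}^{2k-1}\zeta^{jl}e^{-t|1-\zeta^j|^2}.
\]
The function $p_t$ is the heat kernel of the cycle $\bbZ/2k\bbZ$, and it is even in $l$. The differences $u_t(l):=p_t(l)-p_t(l+1)$, for $0\leq l<k$, satisfy
\[
\dot u(l)=u(l-1)-2u(l)+u(l+1),\qquad u(-1)=-u(0),\quad u(k)=-u(k-1).
\]
This is a system $\dot u=Qu$ in which $Q+3I$ is nonnegative and irreducible, so $e^{tQ}$ has positive entries for $t>0$. Since $u_0=(1,0,\ldots,0)$, the kernel $p_t$ is strictly decreasing on $\{0,\ldots,k\}$. This proves the claim.
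\end{proof}

\end{document}
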